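# Prescribing the Lyapunov exponents of continuous cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given any non-periodic ergodic measure of a continuous map of a compact metric space, we construct a continuous $\mathrm{SL}(2,\mathbb R)$-cocycle with trivial periodic data for which it is the only ergodic measure with a nonzero Lyapunov exponent. Over an expansive homeomorphism, we show that every nonnegative upper semicontinuous affine function of the invariant measure is a Lyapunov exponent. This fails over expanding maps. We also locate the regularity threshold for Kalinin's periodic approximation theorem. It lies slightly below Hölder continuity and involves the iterated logarithm.

## 1. Introduction

Let $T:X\to X$ be a continuous map of a compact metric space, and let $\mathcal M$ be its space of invariant probability measures. An ergodic measure is *periodic* if it is carried by a periodic orbit. Unless stated otherwise, a *cocycle* is a continuous map $A:X\to\mathrm{SL}(2,\mathbb R)$. Write
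$$A^{(n)}(x)=A(T^{n-1}x)\cdots A(x),\qquad \lambda(A,\mu)=\inf_{n\ge1}\frac1n\int\log\|A^{(n)}\|\,d\mu .$$
The exponent $\lambda$ is upper semicontinuous in each variable. A *profile* is an upper semicontinuous affine function $f:\mathcal M\to[0,\infty)$. Every $\lambda(A,\cdot)$ is a profile. A cocycle has *trivial periodic data* if $A^{(n)}(p)=I$ whenever $T^np=p$.

### Previous results

Kalinin [K] proved that, for a Hölder $\mathrm{GL}(d,\mathbb R)$-cocycle over a subshift of finite type or a locally maximal hyperbolic set, the exponents of each ergodic measure are limits of exponents of periodic measures. Backes, Lemos and Rocha [BLR] replaced Hölder continuity by the existence of continuous invariant holonomies.

Bochi [B1] showed that continuity alone is not enough. Given $c>\varepsilon>0$ and an irrational Sturmian measure $\nu$ of the doubling map, he constructed a cocycle with $\lambda(A,\nu)=c$ such that the other ergodic measures satisfy $\lambda(A,\mu)\le\varepsilon$, with $\lambda(A,\mu)\to0$ as $\mu\to\nu$. To my knowledge this is the strongest known result of its kind. He asked:

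- Can one take $\varepsilon=0$, even with trivial periodic data?
- Which measures $\nu$ can occur?
- Is every profile realized over an expanding or hyperbolic base?
- What is the optimal modulus of continuity in Kalinin's theorem?

In related work, Bochi [B2] realized positive constant profiles by cocycles that are not uniformly hyperbolic. Avila and Damanik [AD] constructed nonuniformly hyperbolic cocycles for any given non-atomic ergodic measure of a homeomorphism.

### New results

**Theorem 1.** Let $T$ be any continuous map of a compact metric space, let $\nu$ be a non-periodic ergodic measure, and let $c>0$. There is a cocycle $A$ with trivial periodic data such that $\lambda(A,\nu)=c$ and $\lambda(A,\mu)=0$ for every ergodic $\mu\ne\nu$.

This is a special case of the next theorem.

**Theorem 2.** Let $f$ be a profile that vanishes on periodic measures. Assume that either

1. $f$ is positive on only countably many ergodic measures, or
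2. $X$ has finite topological dimension and $T$ is locally injective.

Then $f=\lambda(A,\cdot)$ for a cocycle $A$ that is a uniform limit of continuous coboundaries $C(Tx)C(x)^{-1}$. In particular, $A$ has trivial periodic data.

For example, over the doubling map there is a cocycle whose exponent equals the entropy of every invariant measure.

For invertible hyperbolic systems no condition on periodic measures is needed. For $V\in C(X)$ put $A_V=\begin{pmatrix}V&-1\\1&0\end{pmatrix}$.

**Theorem 3.** If $T$ is an expansive homeomorphism, then every profile equals $\lambda(A_V,\cdot)$ for some $V\in C(X)$.

For expanding maps there is a further restriction.

**Theorem 4.** Let $T$ be an expanding map of a closed connected manifold, or an infinite one-sided mixing subshift of finite type. If $\nu$ is periodic and $\lambda(A,\nu)>0$, there are periodic measures $\mu_n\neq\nu$ with $\mu_n\to\nu$ and $\lambda(A,\mu_n)\to\lambda(A,\nu)$.

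Thus the conclusion of Bochi's theorem holds for an ergodic measure of the doubling map if and only if that measure is not periodic.

For the last result, let $t_1=2$, $t_{k+1}=2^{t_k}$, and $\log^*n=\min\{k\ge1:t_k\ge n\}$. On a two-sided subshift, let $\operatorname{var}_nA$ be the supremum of $\|A(x)-A(x')\|$ over pairs with $x_i=x'_i$ for $|i|\le n$. Given $\delta_1\ge\delta_2\ge\dots>0$, consider the condition
$$\operatorname{var}_nA\le C\exp(-c\,n\,\delta_{\log^*n})\quad\text{for some }C,c>0\text{ and all }n\ge1.\tag{1}$$

**Theorem 5.**

(a) Suppose $\sum\delta_k=\infty$. Let $A$ be a $\mathrm{GL}(d,\mathbb R)$-cocycle over a subshift of finite type, satisfying (1). Then each ergodic $\mu$ is a limit of periodic measures all of whose Lyapunov exponents converge to those of $\mu$.

(b) Suppose $\sum\delta_k<\infty$. Over the full shift on 16 symbols there is a cocycle $A_V$ satisfying (1) whose exponent is zero for every periodic measure and positive for some ergodic measure.

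So the modulus $\omega(r)=r^{(\log^*(1/r))^{-\alpha}}$ guarantees periodic approximation exactly when $\alpha\le1$. By contrast, the threshold in the scalar Livšic theorem is the Dini condition [JZ].

We do not describe all realizable profiles over expanding maps, and we do not address the question in [B1] about derivative cocycles.

**Sources of ideas.** Section 3 combines approximation by conjugation [AK], the exchange of directions by many small rotations [B3], and slow motion along a path of cocycles [B1]. Its short paths of cocycles resemble the flexible periodic points of [BS]. The boundary and marker lemmas adapt ideas of [L] and [Kr]. The proof of Theorem 5(a) uses Lyapunov norms, as in [K].

## 2. Preliminaries

For $u\in C(X)$ write $\hat u(\mu)=\int u\,d\mu$ and $S_nu=\sum_{0\le i<n}u\circ T^i$. If $T$ is invertible, put $S_{-n}u=-S_nu\circ T^{-n}$. We often use the standard fact that
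$$\hat u>0\text{ on }\mathcal M\ \Longrightarrow\ S_nu\ge cn\text{ on }X\text{ for some }c>0\text{ and all large }n.\tag{2}$$
A set $U$ is *$N$-separated* if $U\cap T^{-n}U=\varnothing$ for $0<n<N$.

Given a profile $f$, let $\mathcal D=\{u\in C(X):\hat u>f\text{ on }\mathcal M\}$.

**Lemma 6.**

(a) If $u_1,u_2\in\mathcal D$, then some $u\in\mathcal D$ satisfies $\hat u<\min(\hat u_1,\hat u_2)$.

(b) There are $g_k\in\mathcal D$ with $\hat g_k\downarrow f$.

(c) Let $u_j\in C(X)$ be increasing and uniformly bounded. If $\lim_j\hat u_j(\mu)>f(\mu)$ for every ergodic $\mu$, then $u_j\in\mathcal D$ for large $j$.

*Proof.* The set $\{(\mu,t):0\le t\le f(\mu)\}$ is compact and convex. Let $\Gamma\subset\mathcal M\times\mathbb R$ be nonempty, compact, convex, and strictly above the graph of $f$. By Hahn–Banach, the two sets are strictly separated by a functional $\hat v(\mu)+\beta t$ that is larger on $\Gamma$. Comparing points over the same $\mu$ gives $\beta>0$. Hence some $u\in\mathcal D$ has $\hat u(\mu)<t$ for all $(\mu,t)\in\Gamma$.

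Taking for $\Gamma$ the convex hull of the graphs of $\hat u_1$ and $\hat u_2$ proves (a). Taking a single point gives $f=\inf_{\mathcal D}\hat u$. Separability of $C(X)$ and (a) then give (b).

By (b) and monotone convergence, $f$ respects ergodic decompositions. So the inequality assumed in (c) holds for all $\mu\in\mathcal M$. The increasing open sets $\{\hat u_j>f\}$ therefore cover the compact space $\mathcal M$. ∎

**Lemma 7.** Suppose $d=\dim X<\infty$ and $T$ is locally injective. Let $Z\subset X$ be countable. Then $X$ has a basis of open sets whose boundaries miss $Z$ and contain at most $d$ points of each forward orbit.

*Proof.* Fix $0\le n_0<\dots<n_d$. The set of $x$ for which the points $T^{n_i}x$ are distinct is a countable union of compact sets $K$ on which the maps $T^{n_i}$ are injective with disjoint images. By Tietze's theorem, the linear map
$$C(X)\to C(K,\mathbb R^{d+1}),\qquad h\mapsto(h\circ T^{n_i}|_K)_i$$
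is onto, hence open. Since $\dim K\le d$, the nowhere vanishing maps are open and dense in $C(K,\mathbb R^{d+1})$ [HW, Chapter VI].

By Baire's theorem, for a dense set of $h\in C(X)$ the zero set of $h$ misses $Z$ and contains at most $d$ points of each forward orbit. The corresponding sets $\{h>0\}$ form a basis. ∎

## 3. Proofs of Theorems 1 and 2

Let $f$ be as in Theorem 2, and let $\mathcal E$ be the set of ergodic measures on which $f>0$. If $\mathcal E$ is empty, take $A=I$. Assume it is not.

The space $X$ has a basis of open sets whose boundaries are null for every $\mu\in\mathcal E$. In case 1, use balls of suitable radii. In case 2, use Lemma 7 and Poincaré recurrence, noting that $\mu$-almost every forward orbit is injective.

**Lemma 8 (clock).** For $\psi\in C(X)$ and $\gamma>0$, there are an open set $G\ne X$ and a continuous $\xi:G\to\mathbb R$ such that $\mu(G)>1-\gamma$ for all $\mu\in\mathcal E$, and $\xi\circ T=\xi+\psi$ on $G\cap T^{-1}G$.

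*Proof.* Take $N>1/\gamma$. Cover $\{x:T^nx\ne x\text{ for }0<n<N\}$ by $N$-separated sets $U_1,U_2,\dots$ from the basis. Let $\iota(x)=\min\{j:x\in U_j\}$, with $\min\varnothing=\infty$, and put
$$F=\{x:\iota(T^Nx)<\iota(T^{N+n}x)\text{ for }0<|n|<N\}.$$
This set is $N$-separated, so every invariant measure gives it mass at most $1/N$.

Let $\mu\in\mathcal E$. The function $\iota$ is finite and locally constant at $\mu$-almost every point. If $j$ is its essential minimum, then $T^{-N}\{\iota=j\}\subset F$ up to a null set, so $\mu(F)>0$. Hence the entrance time $r(x)=\min\{n\ge0:T^nx\in F\}$ is finite and locally constant at almost every point.

Let $G$ be the set of points near which $r$ is constant, finite and positive. Then $\mu(G)=1-\mu(F)$, and $\xi(x)=-S_{r(x)}\psi(x)$ has the required property. ∎

Write $D(s)=\operatorname{diag}(e^s,e^{-s})$ and $a^+=\max(a,0)$, and let $R_\theta$ be the rotation by $\theta$.

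**Lemma 9 (folding).** Let $\kappa,K,\delta>0$. There are a $\delta$-Lipschitz function $w:\mathbb R\to[0,1+\kappa]$ and a continuous map $\Pi:[0,1]\times[-1,1]\times\mathbb R\to\mathrm{SL}(2,\mathbb R)$, periodic in the last variable, such that $\Pi(t,a,\xi)=I$ for $a\le-\frac12$ and
$$\big\|\Pi(t,a,\xi+s)\,D(ta^+s)\,\Pi(t,a,\xi)^{-1}-D(a^+w(\xi)s)\big\|<\delta\qquad(0\le s\le K).$$

*Proof.* Put $\mathsf H=\operatorname{diag}(1,-1)$ and $\mathsf J=R_{\pi/2}$. For $L\ge0$ and $t\in[0,1]$, define $\beta\in[0,\pi/2]$ and $\alpha$ by
$$\cos\beta=\frac{\sinh2tL}{\sinh2L},\qquad \alpha=-\tfrac12\arg(\cosh2L\cos\beta+i\sin\beta),$$
where $\cos\beta=t$ if $L=0$. Both angles are continuous in $(t,L)$. We have
$$D(L)R_\beta D(L)=\cosh2L\cos\beta\;I+\sin\beta\;\mathsf J+\sinh2L\cos\beta\;\mathsf H$$
and $R_\alpha\mathsf HR_\alpha=\mathsf H$. It follows that
$$R_\alpha D(L)R_\beta D(L)R_\alpha=D(2tL).\tag{3}$$

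Let $Q$ be large and take $L=a^+Q$. For $a<0$, multiply both angles by $(1+2a)^+$. This preserves (3), since then $L=0$ and $2\alpha+\beta=0$.

Independently of $Q$, fix a smooth 1-periodic $w_0:\mathbb R\to[0,1+\kappa]$ of mean 1 that vanishes on some interval $[-b,b]$. Fix also a smooth $v\ge0$ of integral 1 supported in $(0,b)$. Let $\theta$ be the 2-periodic function equal to $\alpha v(z)+\beta v(z-1)+\alpha v(2-z)$ on $[0,2]$. Put $w(\xi)=w_0(\xi/Q)$, and solve
$$Y'(\xi)=\big[a^+w(\xi)\mathsf H+Q^{-1}\theta(\xi/Q)\mathsf J\big]Y(\xi),\qquad Y(0)=I.$$
The two terms in the bracket have disjoint supports, so (3) gives $Y(2Q)=D(2Qta^+)$. Therefore $\Pi(t,a,\xi)=Y(\xi)D(-ta^+\xi)$ is $2Q$-periodic. It equals $I$ for $a\le-\frac12$.

The first matrix in the required estimate is $Y(\xi+s)Y(\xi)^{-1}$. On $[\xi,\xi+K]$ the bracket differs from the constant $a^+w(\xi)\mathsf H$ by $O(1/Q)$, uniformly in $t,a,\xi$. A large $Q$ gives both the estimate and the Lipschitz bound. ∎

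A *fan of rate $\psi\in\mathcal D$* is a path of cocycles
$$A_t(x)=C_t(Tx)\,D(t\psi(x))\,C_t(x)^{-1},\qquad 0\le t\le1,$$
where $C_t(x)\in\mathrm{SL}(2,\mathbb R)$ is jointly continuous. Thus $A_0$ is a coboundary, while $\lambda(A_1,\cdot)=\hat\psi>f$. The next proposition replaces a fan by a very short fan which, along bounded orbit segments, looks like a member of the old one.

**Proposition 10.** Let $(A_t)$ be a fan, $g\in\mathcal D$ and $\delta>0$. There are a fan $(A'_t)$ whose rate satisfies $\hat\psi'<\hat g$, and a continuous $\sigma:X\to[0,1]$, such that for all $t$ and $x$,
$$|\sigma(Tx)-\sigma(x)|<\delta,\qquad\|A'_t(x)-A_{\sigma(x)}(x)\|<\delta.$$

*Proof.* **Step 1: constants.** By Lemma 6(a), choose $u\in\mathcal D$ with $\hat u<\min(\hat\psi,\hat g)$. Replace $u$ and $\psi$ by Birkhoff averages of high order. This changes them by coboundaries, and the change in $\psi$ is absorbed by a diagonal factor in $C_t$. By (2), we may thus assume that
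$$0<(1+\kappa)u\le\psi\le K\quad\text{on }X$$
for some $\kappa,K>0$. Choose $\delta_1\in(0,\delta)$ such that
$$|s-s'|<\delta_1,\ \ \|M-D(s\psi(x))\|<\delta_1\ \Longrightarrow\ \|C_{s'}(Tx)MC_s(x)^{-1}-A_s(x)\|<\delta.\tag{4}$$

Apply Lemma 9 with tolerance $\delta_2=\delta_1/(2+2K)$. The map $\Pi$ is bounded and uniformly continuous. So we can choose $\eta\in(0,\frac14)$ such that $\hat u+\eta<\hat g$, $(1+\kappa)\eta<\delta_1/2$, and
$$\big\|\Pi(t,a',\xi+s)\,D(t(a^+s+\eta))\,\Pi(t,a,\xi)^{-1}-D(a^+w(\xi)s)\big\|<\delta_1\tag{5}$$
whenever $|a-a'|\le\eta$ and $0\le s\le K$.

**Step 2: a slowly varying amplitude.** Put $\varepsilon=\eta/K$. The map $\tau\mapsto(\tau\circ T+\varepsilon u)/(1+\varepsilon\psi)$ is a contraction of $C(X)$ that preserves the set $\{0\le\tau\le(1+\kappa)^{-1}\}$. Its fixed point satisfies $\tau\circ T-\tau=\varepsilon(\tau\psi-u)$. Hence
$$|\tau\circ T-\tau|\le\eta,\qquad\widehat{\tau\psi}=\hat u.$$

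**Step 3: cutting off where the clock fails.** Fix an integer $m\ge2/\eta$. Since $\hat u-f$ is positive and lower semicontinuous, there is $\gamma>0$ with $K(2m+1)\gamma<\min(\hat u-f)$. Take $G$ and $\xi$ from Lemma 8, and define
$$a_j(x)=\min\Big\{\tau(x),\ \min_{0\le i\le2m}\big(-1+\eta|i-m|+j\operatorname{dist}(T^ix,X\setminus G)\big)\Big\}.$$
These continuous functions take values in $[-1,1]$ and increase with $j$. The terms with $i=0$ and $i=2m$ are at least 1, so shifting the index gives $|a_j\circ T-a_j|\le\eta$. Also, $a_j(x)>-1$ implies $T^mx\in G$.

If $x,\dots,T^{2m}x\in G$, then $a_j(x)=\tau(x)$ for large $j$. Thus, for $\mu\in\mathcal E$,
$$\lim_j\int(a_j^+\psi+\eta)\,d\mu\ge\hat u(\mu)-K(2m+1)\gamma>f(\mu).$$
For any other ergodic $\mu$, the limit is at least $\eta>0=f(\mu)$. By Lemma 6(c), we can fix $a=a_j$ so that $\psi'=a^+\psi+\eta$ belongs to $\mathcal D$. Moreover $\hat\psi'\le\hat u+\eta<\hat g$.

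**Step 4: the new fan.** Put $\zeta=\xi\circ T^m-S_m\psi$ on $\{a>-1\}$, and $\zeta=0$ elsewhere. Define
$$\Pi_t(x)=\Pi(t,a(x),\zeta(x)),\qquad\sigma(x)=a^+(x)\,w(\zeta(x))\in[0,1].$$
Both are continuous on $\{a>-1\}$ and constant on $\{a<-\frac12\}$, so they are continuous everywhere.

If $a(x)>-\frac34$, then $a(Tx)>-1$ and $\zeta(Tx)=\zeta(x)+\psi(x)$. Otherwise $a(Tx)<-\frac12$, and the value of $\zeta(Tx)$ is irrelevant. So in both cases
$$\Pi_t(Tx)=\Pi\big(t,a(Tx),\zeta(x)+\psi(x)\big),\qquad\sigma(Tx)=a^+(Tx)\,w\big(\zeta(x)+\psi(x)\big).$$
Hence $|\sigma\circ T-\sigma|\le(1+\kappa)\eta+K\delta_2<\delta_1$. By (5), the matrix $\Pi_t(Tx)D(t\psi'(x))\Pi_t(x)^{-1}$ is within $\delta_1$ of $D(\sigma(x)\psi(x))$. By (4), the fan of rate $\psi'$ with conjugacy $C'_t(x)=C_{\sigma(x)}(x)\Pi_t(x)$ has the required properties. ∎

**Proof of Theorem 2.** Take $g_k$ from Lemma 6(b). We construct fans $(A_{k,t})_t$ and integers $n_k$ such that
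$$\log\|A_{k,t}^{(n_i)}(x)\|<S_{n_i}g_i(x)\qquad\text{for all }t,\ x\text{ and }1\le i\le k.\tag{6}$$
Start with $A_{0,t}=D(t\psi_0)$ for a constant $\psi_0>\max f$. Given the $k$-th fan, apply Proposition 10 with $g=g_{k+1}$ and a small $\delta\le2^{-k}$.

For bounded $j$, the matrix $A_{k+1,t}(T^jx)$ is uniformly close to $A_{k,\sigma(x)}(T^jx)$ when $\delta$ is small. By compactness, the inequalities (6) with $i\le k$ therefore pass to the new fan. The new products of length $n$ have norm at most a constant times $e^{S_n\psi'}$. Since $\hat\psi'<\hat g_{k+1}$, fact (2) provides $n_{k+1}$.

The $(k+1)$-st fan has uniform diameter at most $2^{1-k}$. Consequently $\|A_{k+1,t}-A_{k,s}\|_\infty\le5\cdot2^{-k}$ for $k\ge1$ and all $s,t$. So $A_{k,t}$ converges uniformly to a cocycle $A$ that does not depend on $t$.

Taking $t=0$ shows that $A$ is a limit of coboundaries. Taking $t=1$ and using upper semicontinuity gives $\lambda(A,\mu)\ge f(\mu)$. Passing to the limit in (6) and integrating gives $\lambda(A,\mu)\le\hat g_i(\mu)$ for every $i$. Hence $\lambda(A,\cdot)=f$. ∎

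**Proof of Theorem 1.** Let $f(\mu)=c\max\{s\ge0:s\nu\le\mu\}$. The condition $s\nu\le\mu$ is closed, so $f$ is upper semicontinuous. It is affine because $f(\mu)=c\,\mu(B)$, where $B$ is the set of $\nu$-generic points. It equals $c$ at $\nu$ and vanishes at every other ergodic measure. Apply Theorem 2. ∎

## 4. Proof of Theorem 3

Let $T$ be an expansive homeomorphism. It has finitely many points of each period, and $X$ is finite-dimensional by Mañé's theorem [Ma]. In this section orbits are two-sided.

### 4.1 Markers

Let $P$ be a finite invariant set and $W$ a sufficiently small open neighbourhood of it. An orbit segment that stays in $W$ follows an orbit in $P$ within half the expansivity constant. Hence $W$ contains no full orbit outside $P$. Likewise, for each $m$, only finitely many $x$ satisfy $T^nx\in W$ for all $|n|\ge m$: two such points that follow the same periodic points in the past and in the future must separate at a time $|n|<m$.

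Say that a set is *sweeping off $P$* if it meets every orbit outside $P$. If an open set is sweeping off $P$, its iterates cover the compact set $X\setminus W$. It therefore has a compact subset that is sweeping off $P$.

**Lemma 11.** Let $H$ be open and sweeping off $P$, and suppose $P$ contains all points of period less than $N$. Then $H$ contains an open $N$-separated set that is sweeping off $P$.

*Proof.* Let $Z$ consist of the periodic points and the points whose orbits lie outside $W$ only finitely often. This set is countable and invariant. Choose $N$-separated sets $U_1,\dots,U_r\subset H$ from the basis in Lemma 7, such that finitely many iterates of $U=\bigcup U_j$ cover $X\setminus W$. The set
$$F=\bigcup_j\Big(U_j\setminus\bigcup_{i<j,\ |n|<N}T^n\overline{U_i}\Big)$$
is open and $N$-separated.

Consider an orbit outside $P$. If it lies in $Z$, it meets $U$ and misses every $\partial U_i$. Otherwise it meets $U$ infinitely often and the boundaries only finitely often. In either case it contains a point $x\in U$ such that $T^nx$ lies on no boundary for $|n|\le rN$.

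If $x\in U_j\setminus F$, then $T^nx\in U_i$ for some $i<j$ and $|n|<N$. Repeating this, we reach $F$ in fewer than $r$ steps. ∎

### 4.2 Lowering the exponent

For $\rho\in\mathcal D$, put $V_\rho=e^\rho+e^{-\rho\circ T^{-1}}$. The vector field $v=(1,e^{-\rho\circ T^{-1}})^{\mathsf T}$ satisfies $A_{V_\rho}v=e^\rho\,v\circ T$. Therefore
$$\lambda(A_{V_\rho},\cdot)=\hat\rho.$$
For $x\in X$ and $n\in\mathbb Z$, define
$$y_n=e^{S_n\rho(x)},\qquad z_n=y_n\sum_{j\ge n}\frac1{y_jy_{j+1}},\qquad G_\rho(x)=z_0.$$
By (2), $G_\rho$ is continuous. We have $G_\rho\ge e^{-\rho}\ge1/V_\rho$ and $z_n=G_\rho(T^nx)/y_n$. Both sequences solve $Y_{n+1}+Y_{n-1}=V_\rho(T^nx)Y_n$, and $y_{n+1}z_n-y_nz_{n+1}=1$.

Let $u\in\mathcal D$ satisfy $\hat u<\hat\rho$. For $\chi\in C(X)$ put
$$Y_j=\sum_{n\in\mathbb Z}y_{\min(j,n)}\,z_{\max(j,n)}\,e^{S_nu(x)}\chi(T^nx),\qquad\mathcal G\chi(x)=Y_0.\tag{7}$$
The series converges uniformly in $x$, by (2) applied to $\rho\pm u$. Thus $\mathcal G$ is a positive operator on $C(X)$, and $\mathcal G\chi\ge G_\rho\chi$ when $\chi\ge0$. Direct substitution gives
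$$Y_j=e^{S_ju(x)}\,\mathcal G\chi(T^jx),\qquad V_\rho(x)Y_0-Y_1-Y_{-1}=\chi(x).$$
If $\chi>0$, the function $\rho'=u+\log\mathcal G\chi\circ T-\log\mathcal G\chi$ therefore satisfies
$$\hat\rho'=\hat u,\qquad V_{\rho'}=V_\rho-\frac{\chi}{\mathcal G\chi},\qquad G_{\rho'}(x)=\sum_{j\ge0}\frac{Y_0^2}{Y_jY_{j+1}}.\tag{8}$$

Fix a constant $\rho_0>\max f$ and put $\Lambda=V_{\rho_0}$. Call $\rho\in\mathcal D$ *$\varepsilon$-tight* if $V_\rho\le\Lambda$ and there is a finite invariant set $P$ such that:

- $\{G_\rho>1/\varepsilon\}$ is sweeping off $P$;
- $\hat\rho-f<\varepsilon/\Lambda$ at each periodic measure carried by $P$.

The constant $\rho_0$ is $\varepsilon_0$-tight for large $\varepsilon_0$, with $P=\varnothing$.

**Proposition 12.** Let $\rho$ be $\varepsilon$-tight, $g\in\mathcal D$ and $\varepsilon'>0$. There is an $\varepsilon'$-tight $\rho'$ with $\hat\rho'<\hat g$ and $0\le V_\rho-V_{\rho'}\le\varepsilon$.

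*Proof.* **Step 1: choice of $u$.** Take $u_0\in\mathcal D$ with $\hat u_0<\min(\hat\rho,\hat g)$. Choose $m$, and then $N>m+1$, so that for every $x$,
$$\frac{z_0^2}{z_mz_{m+1}}>\frac4{\varepsilon'},\qquad 2\sum_{n\ge N}z_ne^{S_nu_0(x)}\le\frac{z_j}{y_j}\quad(j=m,m+1).\tag{9}$$
Let $P'$ be the union of $P$ and the points of period less than $N$. For each orbit $O\subset P'$, with invariant measure $\mu_O$, choose $e_O\ge0$ such that
$$0<\hat u_0(\mu_O)-e_O-f(\mu_O)<\varepsilon'/\Lambda.$$
Take continuous functions $v_j$ decreasing to $\sum_Oe_O\mathbf 1_O$. By Lemma 6(c), some $u=u_0-v_j$ lies in $\mathcal D$. Then $u\le u_0$, and $\hat u-f<\varepsilon'/\Lambda$ at each $\mu_O$. Define $\mathcal G$ using this $u$.

**Step 2: a function $\chi_0>0$ with $\chi_0\le\varepsilon\mathcal G\chi_0$.** We claim that $\sup_n(\varepsilon\mathcal G)^n1(x)=\infty$ for every $x$. All coefficients in (7) are positive, so it suffices to check this at one point of each orbit. It is clear at points where $G_\rho>1/\varepsilon$.

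On an orbit in $P$, write $\rho-u=s+\log b\circ T-\log b$, with $b>0$ and a constant $s\in(0,\varepsilon/\Lambda)$. The terms $n\ge0$ of (7) give, on this orbit,
$$\varepsilon\mathcal Gb\ge\frac{\varepsilon}{\Lambda}\sum_{n\ge0}e^{-ns}\,b\ge\frac{\varepsilon}{\Lambda s}\,b.$$
The last factor exceeds 1, which proves the claim.

By compactness, there is $M$ with $\max_{1\le n\le M}(\varepsilon\mathcal G)^n1\ge1$ on $X$. Then $\chi_0=\max_{0\le n<M}(\varepsilon\mathcal G)^n1$ has the required property.

**Step 3: making $G_{\rho'}$ large.** By Lemma 11, there is a continuous $\chi_1\ge0$ such that $\{\chi_1>0\}$ is $N$-separated, sweeping off $P'$, and contained in $\{G_\rho>1/\varepsilon\}$. In particular $\chi_1\le\varepsilon\mathcal G\chi_1$.

On any orbit outside $P'$, choose $x$ at which $\chi_1$ is at least half its supremum over that orbit. Since $\chi_1(T^nx)=0$ for $0<n<N$, formula (7) for $\chi_1$ gives $Y_j=\alpha z_j+\beta y_j$ for $0\le j\le N$, where
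$$\alpha\ge\chi_1(x)>0,\qquad0\le\beta\le2\chi_1(x)\sum_{n\ge N}z_ne^{S_nu_0(x)}.$$
Thus $Y_0\ge\alpha z_0$, and (9) gives $Y_j\le2\alpha z_j$ for $j=m,m+1$. Using (9) again,
$$Y_0^2>Y_mY_{m+1}/\varepsilon'.\tag{10}$$

The set of $x$ satisfying (10) is open and sweeping off $P'$, so it has a compact subset that is sweeping off $P'$. On that subset, (10) remains true for $\chi=\chi_1+\kappa\chi_0$ when $\kappa>0$ is small. We have $0<\chi\le\varepsilon\mathcal G\chi$. By (8), the corresponding $\rho'$ has all the required properties. ∎

**End of the proof.** Iterate Proposition 12 with the functions $g_k$ of Lemma 6(b) and $\varepsilon_k=2^{-k}$. We obtain $\rho_k$ with $f<\hat\rho_k<\hat g_k$, such that $V_k=V_{\rho_k}$ decreases uniformly to some $V\in C(X)$. Upper semicontinuity gives $\lambda(A_V,\cdot)\ge f$.

For the reverse inequality, recall that the entries of $A_V^{(n)}(x)$ are, up to sign, determinants of tridiagonal matrices $H_V$. These have diagonal entries $V(T^ix)$, for $i$ in an interval, and off-diagonal entries $-1$. The quadratic form of $H_{V_k}$, on vectors extended by zero, is
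$$\sum_i\big(e^{\rho_k(T^ix)/2}\xi_i-e^{-\rho_k(T^ix)/2}\xi_{i+1}\big)^2\ge0.$$
Hence $0\le H_V\le H_{V_k}$, and so $0\le\det H_V\le\det H_{V_k}$. It follows that $\lambda(A_V,\cdot)\le\lambda(A_{V_k},\cdot)<\hat g_k$ for every $k$. ∎

## 5. Proof of Theorem 4

For $T$ and its iterates, local inverse branches contract and the preimages of any point are dense. Also, $X$ has no isolated points. Passing to an iterate, we may assume that $\nu$ is carried by a fixed point $p$. Let $\lambda=\lambda(A,\nu)$, and let $E^u,E^s\in\mathbb{RP}^1$ be the expanding and contracting eigenlines of $A(p)$.

Choose a small closed arc $J_0$ around $E^u$. Then choose a small closed ball $U$ around $p$ such that the matrices $A(x)$, $x\in U$, uniformly contract $J_0$ into itself. Let $h:U\to U$ be the inverse branch of $T$ fixing $p$. The nested arcs $A^{(n)}(h^nx)J_0$ shrink uniformly to a line $E(x)$. The map $E$ is continuous on $U$, and $E(p)=E^u$.

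For every closed arc $J\not\ni E^s$,
$$A^{(n)}(h^nx)J\to E(x),\qquad\frac1n\log\|A^{(n)}(h^nx)v\|\to\lambda,\tag{11}$$
uniformly in $x\in U$ and in unit vectors $v$ with direction in $J$. Indeed, for large $n$ a bounded number of initial factors, all close to $A(p)$, take $J$ into $J_0$. Moreover, for any given accuracy, the base point is close to $p$ and the direction is close to $E^u$ at all but boundedly many steps.

**Claim.** There are $z\in\operatorname{int}U\setminus\{p\}$ and $m\ge1$ with $T^mz=p$ and $A^{(m)}(z)E(z)\ne E^s$.

Suppose not. Fix any $z\in\operatorname{int}U\setminus\{p\}$ with $T^mz=p$, and let $k$ be the inverse branch of $T^m$ taking $p$ to $z$. Put $z_n=h^nz$ and $w_n=k(z_n)$, so that $z_n\to p$ and $w_n\to z$. For large $n$, both points are preimages of $p$ in $\operatorname{int}U\setminus\{p\}$.

By assumption, $A^{(n+m)}(z_n)$ maps both $E(z_n)$ and $A^{(m)}(w_n)E(w_n)$ to $E^s$. These two lines are therefore equal. In the limit, $E^u=A^{(m)}(z)E(z)=E^s$. This contradiction proves the claim.

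Take $z,m$ as in the claim, and the corresponding branch $k$. Choose a closed arc $J\not\ni E^s$ containing $A^{(m)}(z)E(z)$ in its interior. For large $n$, the contraction $k\circ h^n:U\to U$ has a fixed point $q_n$, and $q_n\to z$. The point $h^nq_n$ is fixed by $T^{n+m}$, and its orbit measure $\mu_n\ne\nu$ tends to $\nu$.

By (11), the return matrix $A^{(m)}(q_n)A^{(n)}(h^nq_n)$ maps $J$ into itself. It therefore has an eigenline in $J$, whose eigenvalue has modulus $e^{n(\lambda+o(1))}$. Hence $\lambda(A,\mu_n)\to\lambda$. ∎

## 6. Proof of Theorem 5

### 6.1 The divergent case

Fix an ergodic $\mu$, with exponents $\lambda_1\ge\dots\ge\lambda_d$. Consider the exterior powers $B=\wedge^jA$ for which $j=d$ or $\lambda_j>\lambda_{j+1}$. They satisfy (1) and have a simple top exponent $\lambda(B,\mu)$. It suffices to find periodic measures $\mu_k\to\mu$ such that
$$\liminf_k\lambda(B,\mu_k)\ge\lambda(B,\mu)\quad\text{for all these }B.\tag{12}$$
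Indeed, concavity of $j\mapsto\lambda(\wedge^jA,\mu_k)$ then gives (12) for every exterior power. Upper semicontinuity gives the opposite inequalities.

**Step 1: a Lyapunov norm.** For each $B$, Oseledets' theorem gives a measurable unit vector $v(x)$ spanning the top space. Let $\ell_x$ be the linear functional with $\ell_x(v(x))=1$ that vanishes on the other Oseledets spaces. Put $\varphi(x)=\log\|B(x)v(x)\|$. Almost everywhere, as $n\to\infty$,
$$\tfrac1nS_n\varphi(x)\to\lambda(B,\mu),\qquad e^{-S_n\varphi(x)}B^{(n)}(x)=\pm v(T^nx)\ell_x+o(1).\tag{13}$$
Define
$$|w|_x=\sup_{n\ge0}e^{-S_n\varphi(x)}\|B^{(n)}(x)w\|,\qquad b_B(x)=\sup_{n\ge0}\big(\log\|B^{(n)}(x)\|-S_n\varphi(x)\big),$$
and let $b=\max_Bb_B$. Then $b$ is nonnegative and finite almost everywhere, and
$$\|w\|\le|w|_x\le e^{b(x)}\|w\|,\qquad|B(x)w|_{Tx}\le e^{\varphi(x)}|w|_x.\tag{14}$$
Since $B$ and $B^{-1}$ are bounded, $|b\circ T-b|\le C_0$ for some constant $C_0>0$.

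By the theorems of Lusin and Egorov, there is a compact set $Y$ with $\mu(Y)\ge\frac34$ on which $b$ is bounded, each $v$ and $\ell$ is continuous, (13) holds uniformly, and empirical measures converge uniformly to $\mu$.

**Step 2: a good range of scales.** Put $E_k=\{t_k<b\le t_{k+4}\}$ and $\varepsilon_k=c\,\delta_{k+4}/2$, with $c$ from (1). We have $\sum\mu(E_k)\le4$ and $\sum\varepsilon_k=\infty$. Hence
$$(\mu(E_k)+k^{-2})/\varepsilon_k\to0$$
along a subsequence. From now on, $k$ is large and belongs to this subsequence.

By the maximal ergodic inequality for $T$ and $T^{-1}$, there is $Y_k\subset Y$ with $\mu(Y_k)\ge\frac12$ such that
$$\#\{1\le j\le i:T^{\pm j}x\in E_k\}\le\varepsilon_ki/C_0\qquad(x\in Y_k,\ i\ge1),$$
for each choice of sign.

Let $x\in Y_k$. Then $b(x)\le t_k$, so $b(T^ix)\le t_k+C_0t_{k+3}\le t_{k+4}$ for $|i|\le t_{k+3}$. In this time range, every point at which $b>t_k$ belongs to $E_k$. Since $b$ changes by at most $C_0$ at each step, we obtain
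$$b(T^ix)\le t_k+\varepsilon_k|i|\qquad(x\in Y_k,\ |i|\le t_{k+3}).\tag{15}$$

**Step 3: closing an orbit.** Let $m=t_{k+1}$, and let $s$ be the size of the alphabet. Some cylinder on the coordinates $[-m,m]$ meets $Y_k$ in measure at least $\frac12s^{-2m-1}$. By the pigeonhole principle applied to $T^m$, this intersection contains points $x$ and $T^nx$ with
$$m\le n\le2m\,s^{2m+1}\le2^{2^m}=t_{k+3}.$$
Let $p$ be the $n$-periodic sequence that agrees with $x$ on $[-m,n+m]$. It belongs to the subshift, and its orbit measure $\mu_k$ tends to $\mu$.

For $0\le i<n$, put $i'=\min(i,n-i)$. Since $m+i'\le t_{k+4}$, condition (1) gives
$$\|B(T^ip)-B(T^ix)\|=O\big(e^{-2\varepsilon_k(m+i')}\big).$$
Let $e_i$ be the norm of $e^{-\varphi(T^ix)}\big(B(T^ip)-B(T^ix)\big)$ as an operator from $|\cdot|_{T^ix}$ to $|\cdot|_{T^{i+1}x}$. By (14), and by (15) applied at both $x$ and $T^nx$,
$$\sum_ie_i=O\Big(\sum_{j\ge0}e^{t_k+\varepsilon_kj-2\varepsilon_k(m+j)}\Big)=O\big(\varepsilon_k^{-1}e^{t_k-2\varepsilon_km}\big).$$
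This tends to zero, because $\varepsilon_k\ge k^{-2}$ and $m=2^{t_k}$. Expanding the product and using (14), we get
$$e^{-S_n\varphi(x)}\|B^{(n)}(p)-B^{(n)}(x)\|\le e^{b(x)}\Big(\prod_i(1+e_i)-1\Big)\to0.$$

Also $\ell_x(v(T^nx))\to1$, by uniform continuity on $Y$. So (13) gives $|\operatorname{tr}B^{(n)}(p)|=(1+o(1))e^{S_n\varphi(x)}$. The spectral radius is at least the modulus of the trace divided by the dimension. This proves (12). ∎

### 6.2 The convergent case

**Step 1: a hierarchy of words.** Define
$$m_0=4,\quad m_{k+1}=m_k^{m_k/2},\qquad\ell_0=1,\quad\ell_{k+1}=m_k\ell_k.$$
Since $m_{k+1}\ge2^{m_k}$, we have $m_k\ge t_{k+2}$. Hence $\ell_k>t_k$ for $k\ge1$.

We define $m_k^2$ words of length $\ell_k$, called *$k$-words*. The 0-words are the 16 letters. Label the $k$-words by $1,\dots,m_k$, using each label $m_k$ times. A $(k+1)$-word is a concatenation of $k$-words with labels $1,2,\dots,m_k$ in that order. There are $m_k^{m_k}=m_{k+1}^2$ of these, as required.

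For a sequence $x$, place the letter $x_n$ on the interval $[n,n+1]$. A *$k$-block* is an interval carrying a $k$-word. Distinct $k$-blocks have disjoint interiors. Indeed, by induction two overlapping $(k+1)$-blocks share a $k$-block, whose label determines the position of both.

An integer is a *$k$-joint* if a $k$-block with some label $i$ ends there and a $k$-block with label $i+1$ starts there. An endpoint of a $k$-block is not a $j$-joint for any $j<k$, so the level of a joint is unique. An integer that is not a joint is a *root*.

A *$k$-run* is a union of $r\ge1$ consecutive $k$-blocks linked by $k$-joints. We have $r\le m_k$, and a $k$-run with $r=m_k$ is a $(k+1)$-block. Every integer interior to a run is a joint. The possible run lengths form the set $\mathcal L=\{r\ell_k:k\ge0,\ 1\le r\le m_k\}$, whose consecutive elements have ratio at most 2.

**Step 2: the potential.** Put $c_k=1+\sum_{j>k}\delta_j$ and $s_k=c_k\ell_k$. Define functions $P,Q$ on $\mathcal L$ by $P(1)=0$, $Q(1)=1$, and
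$$P(r\ell_k)=P(\ell_k)+Q(\ell_k)\frac{\sinh(r-1)s_k}{\sinh rs_k},\qquad Q(r\ell_k)=Q(\ell_k)\frac{\sinh s_k}{\sinh rs_k}.$$
The numbers $h_k=Q(\ell_k)\sinh s_k$ satisfy
$$\frac{h_k}{h_{k-1}}=\frac{\sinh c_k\ell_k}{\sinh c_{k-1}\ell_k}\le e^{-\delta_k\ell_k}.\tag{16}$$
In particular they decrease, and $Q(L)\le h_0/\sinh L$. For $1\le r<m_k$,
$$0\le P((r+1)\ell_k)-P(r\ell_k)=\frac{Q(\ell_k)\sinh^2s_k}{\sinh rs_k\,\sinh(r+1)s_k}\le Q((r+1)\ell_k).$$
So $P$ and $\Theta=P+Q$ have a common finite limit $\Theta(\infty)$, and both are within $O(e^{-L})$ of it.

Let $L^+(x)$ and $L^-(x)$ be the suprema of the lengths of the runs starting and ending at 0, respectively. Define
$$V(x)=\begin{cases}2P(\ell_k)+2Q(\ell_k)\cosh s_k&\text{if 0 is a $k$-joint},\\ \Theta(L^-(x))+\Theta(L^+(x))&\text{if 0 is a root}.\end{cases}$$

**Step 3: regularity.** Suppose $x$ and $x'$ agree on $[-n,n]$. Let $\kappa$ be the least integer with $\ell_\kappa>n$, so that $1\le\kappa\le\log^*n$. If either sequence has a $k$-joint at 0 with $k<\kappa$, then both do, and $V(x)=V(x')$.

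Otherwise, since $Q(\ell_k)\cosh s_k=h_k\coth s_k$, both sequences satisfy
$$V=\Theta(L^-)+\Theta(L^+)+O(e^{-n}+h_\kappa).$$
The lengths of the runs starting at 0 form an initial segment of $\mathcal L$, and the two sequences have the same such runs of length at most $n$. So $L^+(x)$ and $L^+(x')$ are either equal or both greater than $n/2$. The same holds for $L^-$. By (16),
$$\operatorname{var}_nV=O(e^{-n/2}+h_\kappa)=O\big(e^{-n/2}+e^{-n\delta_{\log^*n}}\big).$$
This proves (1).

**Step 4: solutions on a run.** Consider the equation
$$y_{n+1}+y_{n-1}=V(T^nx)\,y_n.\tag{17}$$
We claim that on a run $[0,L]$, for any prescribed $y_0$ and $y_L$, there is a solution of (17) at the interior integers such that
$$y_1=P(L)y_0+Q(L)y_L,\qquad y_{L-1}=P(L)y_L+Q(L)y_0.\tag{18}$$
This is trivial for $L=1$. Assume it for $k$-blocks, and consider a $k$-run of $r$ blocks. Write $Y_j=y_{j\ell_k}$ and solve within each block. By the definition of $V$, equation (17) at the $k$-joints becomes $Y_{j+1}+Y_{j-1}=2\cosh(s_k)Y_j$. It is solved by
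$$Y_j=\frac{Y_0\sinh(r-j)s_k+Y_r\sinh js_k}{\sinh rs_k}.$$
Applying (18) to the first and last blocks now gives (18) for $L=r\ell_k$. This proves the claim.

**Step 5: periodic exponents vanish.** Let $x$ be periodic. No block of $x$ is longer than the period, since it would overlap its own translate. So $x$ has a longest run. Write it as a $k$-run with $r<m_k$ blocks. Its right endpoint is not a joint of level less than $k$, because a $k$-block ends there. It is not a joint of level at least $k$, by maximality. So roots exist, and they recur periodically.

The longest run starting at a root $n$ also ends at a root. To see this, write it as a $k$-run with $r<m_k$ blocks. As before, its endpoint is not a joint of level at most $k$. If it were a joint of higher level, a $(k+1)$-block ending there would contain the root $n$ in its interior, which is impossible.

Thus the interval between two consecutive roots is a run. It is the longest run starting at the first root, and the longest run ending at the second.

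Set $y=1$ at every root, and fill in each of these runs by Step 4. By (18) and the definition of $V$, equation (17) also holds at the roots. We obtain a nonzero periodic solution. The return matrix therefore has eigenvalue 1, and the exponent of the orbit is zero.

**Step 6: a positive exponent.** On a $k$-block, take $y_0=0$ and $y_{\ell_k}=1$. Then $y_1=Q(\ell_k)$, so
$$\sup_x\|A_V^{(\ell_k-1)}(x)\|\ge1/Q(\ell_k)\ge h_0^{-1}\sinh\ell_k.$$
The semi-uniform subadditive ergodic theorem [Mo, Theorem A.3] states that $\lim_n\frac1n\log\sup_x\|A_V^{(n)}(x)\|$ is the maximum of $\lambda(A_V,\mu)$ over ergodic $\mu$. Hence some ergodic measure has exponent at least 1. ∎
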